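\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[One critical point]{Connected sums which map to spheres with one critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Funar and Pintea showed that, whenever $m\geq 6$ and $2p\leq m$, infinitely many closed $m$-manifolds map to $S^p$ with a single critical point but do not fiber over $S^p$. We give a short proof, valid for $m\geq 4$, which uses no fibered links. The manifolds are connected sums of products of spheres, and the maps come from one explicit formula.

\noindent MSC Class: 57R45, 57R70, 58K05.
\end{abstract}
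\maketitle

\section{Motivation}
For closed manifolds $M$ and $Y$, let $\varphi(M,Y)$ be the least number of critical points that a smooth map $M\to Y$ can have. Real valued functions were studied by Takens \cite{Ta}, and circle valued ones by Farber and Sch\"utz \cite{FS}. For targets of higher dimension, finite nonzero values are harder to obtain. They are severely restricted in small codimension \cite{AF} and, for cone-like singularities, when $\dim M<2\dim Y$ \cite{Fu2}. Examples in special dimensions can be found in \cite{Fu1,Fu3,FPZ}.

The main theorem of Funar and Pintea \cite{FP} states that {\em for $m\geq 6$ and $2p\leq m$ there are infinitely many closed manifolds $M^m$ with $\varphi(M^m,S^p)=1$}. Their singularities come from the generalized Hopf links of \cite{AHSS,Fu1}, which are constructed using Haefliger's classification of links, surgery, and the group of homotopy spheres. These links are spun and projected to reach all dimensions, and then glued along graphs. Four lemmas show that the resulting blocks can be closed up, and a case analysis excludes fibrations. The manifolds are not identified. We know of no other earlier proof.

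Our purpose is to prove this theorem directly, in all dimensions at once. There are three steps:
\begin{enumerate}
\item an explicit formula adds a summand $S^a\times S^b$ to the source of a submersion, at the cost of one critical point;
\item the critical points so created lie on an arc in one fiber, which we collapse;
\item for $p\geq 2$, two consecutive degrees never carry more than half of the cohomology of a bundle over $S^p$.
\end{enumerate}
Besides elementary differential topology, we need only Ehresmann's theorem and the Wang sequence.

Each step has a precedent. In dimensions $(4,2)$ the leading term of our singularity is A'Campo's polynomial $xy(\bar x+\bar y)$ \cite{AC}. Fusing the critical points of one level is an idea of Takens \cite{Ta} for functions; its counterpart for fibered links is Looijenga's connected sum \cite{Loo}. The Wang sequence is already the obstruction used in \cite{FP}. Here a Jordan basis replaces the case analysis.

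The proof is complete at the end of Section \ref{proofs}. Section \ref{graphs} is a supplement on the particular manifolds of \cite{FP}, whose statements we number as in the arXiv version. It reproves Theorems 2.3 and 2.4 of that paper and corrects its Theorem 2.1. The results of \cite{FP} on classification in dimensions $(6,3)$, on products and on signatures are not considered.

\section{Construction of the maps and statement of results}

\subsection{A local model}\label{model}
Let $a,b\geq p\geq 1$ and $m=a+b$. Write points of $\R^m=\R^a\times\R^b$ as $w=(u,v)$, and let $\pi$ denote the projection of either factor onto its first $p$ coordinates. Put
\[ L(u,v)=\pi u+\pi v,\qquad \xi=(e_1,-e_1)\in\ker L. \]
We regard $S^a$ as $\R^a\cup\{\infty\}$ and $S^b$ as $\R^b\cup\{\infty\}$, with the coordinates $x=u/|u|^2$ and $y=v/|v|^2$ at infinity. Let $W$ be the complement in $S^a\times S^b$ of the ball $\{|w|<1\}$, and let $c=(\infty,\infty)\in W$.

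Choose a smooth nondecreasing function $\beta$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Define $h:W\to\R^p$ by
\begin{equation}\label{formula}
h(u,v)=\frac{\pi u+\pi v}{|u|^2+|v|^2+\beta(|w|)\,|u|^2|v|^2},
\end{equation}
and by $h=0$ where $u=\infty$ or $v=\infty$. Note that $h(w)=L(w/|w|^2)$ near $\partial W$.

\subsection{Inserting the model}\label{insert}
Let $N^m$ be closed and connected, and let $q:N\to Y^p$ be a submersion. Choose charts $\R^m\subset N$ and $\R^p\subset Y$ in which $q(z)=L(z)$. For $1\leq j\leq g$, remove the open unit ball centered at $3j\xi$ and glue in a copy of $W$, using the transition map
\begin{equation}\label{transition}
z=3j\xi+w/|w|^2
\end{equation}
near $|w|=1$. The result is the connected sum $N\,\sharp_g(S^a\times S^b)$ of $N$ with $g$ copies of $S^a\times S^b$. Since $L\xi=0$, we have $L(z)=h(w)$ near each gluing sphere. Hence $q$ and the copies of $h$ fit together into a map
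\[ f_g:N\,\sharp_g(S^a\times S^b)\to Y. \]

\subsection{Statement of results}
The construction gives the following upper bound.

\begin{theorem}\label{upper}
If the closed connected manifold $N^{a+b}$ fibers over $Y^p$, and $a,b\geq p\geq 1$, then for every $g\geq 1$
\[ \varphi\big(N\,\sharp_g(S^a\times S^b),Y\big)\leq 1. \]
\end{theorem}

From it we obtain the main theorem of \cite{FP}, with explicit manifolds.

\begin{theorem}\label{main}
Let $m\geq 4$, $n=\lfloor m/2\rfloor$ and $1\leq p\leq n$, and set
\[ M_g=(S^p\times S^{m-p})\,\sharp_g(S^n\times S^{m-n}). \]
Then $\varphi(M_g,S^p)=1$ for all $g\geq 3$. If $p=n$, this holds for all $g\geq 1$.
\end{theorem}

The Betti numbers of $M_g$ add up to $2g+4$, so these manifolds have distinct homotopy types. Like the examples of \cite{FP}, they are $(p-1)$-connected.

\section{Proofs of Theorems \ref{upper} and \ref{main}}\label{proofs}

\subsection{Preliminaries on the local model}
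\begin{lemma}\label{local}
The map $h$ is smooth, and $c$ is its only critical point. The set $C=(W\cap\R\xi)\cup\{c\}$ is a smooth arc on which $h$ vanishes.
\end{lemma}
\begin{proof}
At a finite point $w$, write \eqref{formula} as $h=L/Q$. Then
\[ dh_w(\eta)=\frac{L\eta}{Q(w)}-\frac{dQ_w(\eta)}{Q(w)}\,h(w). \]
Since $\beta$ is nonnegative and nondecreasing, $dQ_w(w)\geq 2Q(w)$. Thus $dh_w(w)$ is $h(w)$ multiplied by a nonzero number, and the image of $dh_w$ contains $h(w)$. By the displayed formula it then contains every $L\eta$, so $dh_w$ is onto.

Near a point $(\infty,v)$ with $v$ finite we have
\[ h=\frac{\pi x+|x|^2\,\pi v}{1+|v|^2+|x|^2|v|^2}. \]
This is smooth, and its derivative with respect to $x$ at $x=0$ is $\pi/(1+|v|^2)$, which is onto. The points $(u,\infty)$ are symmetric. Near $c$ we have
\[ h=\frac{|y|^2\,\pi x+|x|^2\,\pi y}{1+|x|^2+|y|^2}, \]
which is smooth and has zero differential at $c$.

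Finally, the point $w=\tau\xi$ has coordinates $(x,y)=\tau^{-1}\xi$, so $C$ is smooth at $c$. It lies in $h^{-1}(0)$ because $L\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
\begin{lemma}\label{fusion}
Let $f:M^m\to Y^p$ be smooth. Suppose that all its critical points lie on a smoothly embedded compact arc $J$, and that $f$ is constant on $J$. Then $\varphi(M,Y)\leq 1$.
\end{lemma}
\begin{proof}
Choose a chart $\R^p\subset Y$ centered at $f(J)$. A thin tubular neighborhood of a slightly longer open arc gives a chart $\R\times\R^{m-1}\subset f^{-1}(\R^p)$ in which $J=[-1,1]\times\{0\}$.

Take smooth functions $\lambda,\mu$ on $(0,\infty)$, with positive derivatives, such that
\[ \lambda(r)=e^{-1/r},\quad \mu(r)=1+e^{-1/r}\quad\text{for small }r,\qquad \lambda(r)=\mu(r)=r\quad\text{for }r\geq 2. \]
For $r>0$ and $\omega=(\omega_1,\omega')\in S^{m-1}$ put
\[ \kappa(r\omega)=(\mu(r)\,\omega_1,\ \lambda(r)\,\omega'). \]
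This map sends concentric spheres to ellipsoids which shrink to $J$. It is a diffeomorphism $\R^m\setminus\{0\}\to\R^m\setminus J$. Indeed, for $z=(z_1,z')\neq0$ the function
\[ r\mapsto z_1^2/\mu(r)^2+|z'|^2/\lambda(r)^2 \]
has negative derivative and tends to $0$ at infinity, and its limit at $0$ exceeds $1$ exactly when $z\notin J$. In that case it takes the value $1$ at a unique $r$, which depends smoothly on $z$.

Extend $\kappa$ by the identity to a diffeomorphism $M\setminus\{0\}\to M\setminus J$. Then $f\circ\kappa$ is a submersion, and it remains to extend it smoothly over $0$. The smooth map $(\omega,\varepsilon)\mapsto f(\omega_1e_1+\varepsilon\omega)$ vanishes for $\varepsilon=0$, so it equals $\varepsilon E(\omega,\varepsilon)$ with $E$ smooth on $S^{m-1}\times\R$. Hence, for small $z\neq 0$,
\[ f(\kappa(z))=e^{-1/|z|}\,E\big(z/|z|,\,e^{-1/|z|}\big). \]
Each partial derivative of this expression, of any order, is $O(|z|^{-\ell}e^{-1/|z|})$ for some $\ell$. Therefore the extension by $0$ is smooth.
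\end{proof}

In the chart of Section \ref{insert}, consider the segment from $0$ to $3(g+1)\xi$. It meets each removed ball in a diameter. Replace this diameter by the corresponding copy of $C$. The transition maps \eqref{transition} preserve the line $\R\xi$, so we obtain a smoothly embedded arc $J$. By Lemma \ref{local}, the map $f_g$ is smooth, vanishes on $J$, and has all its critical points on $J$. Lemma \ref{fusion} proves Theorem \ref{upper}. \qed

\subsection{Proof of Theorem \ref{main}}
Cohomology has rational coefficients unless we say otherwise. We write $P_M(t)=\sum_i b_i(M)t^i$.

\begin{lemma}\label{pairs}
If a closed manifold $M$ fibers over $S^p$, with $p\geq 2$, then $P_M(t)$ is a sum of binomials
\[ t^i+t^{\,i+p+j(p-1)},\qquad i,j\geq 0. \]
In particular $b_n(M)+b_{n+1}(M)\leq\frac12P_M(1)$ for every $n$.
\end{lemma}
\begin{proof}
Let $G$ be the fiber. The Wang sequence \cite[Section 8.5]{Sp} is the exact sequence
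\[ \cdots\to H^i(M)\to H^i(G)\xrightarrow{\ \theta\ }H^{i-p+1}(G)\to H^{i+1}(M)\to\cdots \]
Thus $H^*(M)$ is isomorphic to the sum of $\ker\theta$ and $\operatorname{coker}\theta$, with the degrees of the latter raised by $p$. The operator $\theta$ lowers degrees in the finite dimensional space $H^*(G)$. So it is nilpotent, and it has a Jordan basis of homogeneous elements.

Consider a Jordan chain $\alpha,\theta\alpha,\dots,\theta^j\alpha$ which ends in degree $i$. It contributes $\theta^j\alpha$, of degree $i$, to the kernel, and $\alpha$, of degree $i+j(p-1)$, to the cokernel. This gives the stated binomial. Its exponents differ by at least $2$, so at most one of them belongs to $\{n,n+1\}$.
\end{proof}

Theorem \ref{upper} gives $\varphi(M_g,S^p)\leq 1$. By Ehresmann's theorem a map $M_g\to S^p$ without critical points is a fiber bundle. We exclude this.

Let $p\geq 2$. We have $\frac12P_{M_g}(1)=g+2$, whereas $b_n+b_{n+1}\geq 2g$, and $b_n+b_{n+1}=2g+2$ when $p=n$. This contradicts Lemma \ref{pairs} for $g\geq 3$, and for $g\geq 1$ when $p=n$.

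Let $p=1$. Then $\pi_1(M_g)=\Z$, so a fibration over $S^1$ would make the universal cover a product of $\R$ with a closed manifold. But this cover is the connected sum of $\R\times S^{m-1}$ with infinitely many copies of $S^n\times S^{m-n}$, and its $n$-th Betti number is infinite. \qed

\section{Manifolds associated to decorated graphs}\label{graphs}

\subsection{Notation}
Nothing in this section is needed for Theorem \ref{main}. We use the definitions of \cite[Section 2]{FP}, with $n\geq 3$, $m\in\{2n,2n+1\}$ and $p=n-k\geq 1$.

A decorated graph $\Gamma$ determines a block $X(\Gamma)\to D^p$. Each black vertex $v$ contributes a ball $D^m$ with one critical point and local fiber $F_v$. Each white vertex $w$ contributes a product $F_w\times D^p$. The pieces are glued along the components of the $\partial F_v\times D^p$, and their fibers make up the generic fiber $F$.

The local fiber is $F_v=F_v^0\times D^k$. For $m=2n$, the manifold $F_v^0$ is $D^n$ with $d_v\geq 1$ balls removed. For $m=2n+1$, it is $D^{n+1}$ with $d_v$ standard copies of $S^1\times D^n$ removed. By Alexander duality its reduced Poincar\'e polynomial is $d_vt^{n-1}$ or $d_v(t^{n-1}+t^n)$, respectively.

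A closed manifold $M$ is formed from several blocks and a bundle over the rest of $S^p$. Let $M'$ be the preimage of a disk containing the images of the blocks. Since the balls $D^m$ are contractible,
\begin{equation}\label{cones}
M=M'\cup(F\times D^p),\qquad M'\simeq F\cup\bigcup_v\operatorname{Cone}(F_v).
\end{equation}
By construction $\varphi(M,S^p)$ is at most the number $s$ of black vertices.

\subsection{Graphs with one black vertex}
The graphs $\Gamma_0$ of \cite[Theorems 2.3 and 2.4]{FP} have one black vertex $v$, with $d=d_v\geq 4$ when $k\geq 1$. Their white vertices carry the complement of a standard copy of $F_v$ in $F=S^{m-p}$.

\begin{theorem}[Funar--Pintea]
The block $X(\Gamma_0)$ closes up to a manifold $M=M(\Gamma_0)$, and $\varphi(M,S^{n-k})=1$.
\end{theorem}
\begin{proof}
For $k=0$ the first claim is read off from the definition, as in \cite{FP}. The link exterior is the product bundle $D^n\times S^{n-1}\to S^{n-1}$ with tubes around $d$ sections removed, each fiber being spun when $m$ is odd. The white vertices restore the tubes and cap off the outer boundary. So the boundary of this block is the product bundle $S^{m-n}\times S^{n-1}$.

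For $k\geq 1$, compose this block with the projection $D^n=D^p\times D^k\to D^p$, and attach $D^{m-n+1}\times D^p\times S^{k-1}$ along $S^{m-n}\times D^p\times S^{k-1}$. The generic fiber becomes $S^{m-p}$, with $F_v^0\times D^k$ embedded in the standard way. Outside the ball $D^m$ we have a bundle over $D^p$, hence a product. We have therefore obtained $X(\Gamma_0)$, and its boundary is again a product bundle.

Suppose now that $M$ fibers over $S^p$, with fiber $G$. The inclusion $F_v\subset S^{m-p}$ is null-homotopic, so \eqref{cones} gives $M'\simeq S^{m-p}\vee\Sigma F_v$. If $p=1$, then $\pi_1(M)=\Z$ and the universal cover is an infinite chain of copies of $M'$ joined along $(m-1)$-spheres. Its $n$-th Betti number is infinite, which is impossible as before.

Let $p\geq 2$. Up to homotopy, $M$ is obtained from $M'$ by adding a $p$-cell and an $m$-cell. There is no homology in degrees $p-1$ and $m-1$, so
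\[ P_M=1+t^p+t^{m-p}+t^m+R(t),\qquad R(t)=d\,t^n\ \text{ or }\ d\,(t^n+t^{n+1}). \]
This contradicts the inequality of Lemma \ref{pairs} if $k=0$ or $R(1)>4$.

There remains the case $k\geq 1$, $m=2n$, $d=4$. Each of the four binomials must then contain $t^n$, so $1+t^n$ and $t^p+t^n$ are among them. Hence $n\equiv p\equiv 2p \pmod{p-1}$ and $n\geq 2p$, which forces $p=2$ and $n\geq 4$. The Jordan chain of $1+t^n$ now provides $\alpha\in H^2(G)$ with $\theta^2\alpha=1$. For $p=2$ the Wang operator satisfies
\[ \theta(\gamma\delta)=\theta(\gamma)\delta+(-1)^{\deg\gamma}\gamma\,\theta(\delta) \]
(see \cite[Section 8.5]{Sp}), so $\theta^2$ is a derivation. Thus $\theta^2(\alpha^j)=j\alpha^{j-1}$, and by induction no power of $\alpha$ vanishes. This is absurd.
\end{proof}

\subsection{Arbitrary graphs}
For $m=2n$, Theorem 2.1 of \cite{FP} asserts that $1\leq\varphi(M,S^p)\leq s$ whenever $p$ or $s$ is odd. Its proof is written for graphs without white vertices, and for these $s$ is always even. Indeed, $d_v$ is the size of a unimodular matrix which is alternating modulo $2$, so it is even. All valences, being $d_v+1$ or $1$, are therefore odd. Once white vertices are allowed, the assertion can fail for even $p$.

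\begin{theorem}
Let $m=2n$. If $p$ is odd or $3p\geq 2n+4$, and in particular if $k=0$, then
\[ 1\leq\varphi(M,S^p)\leq s, \]
whatever the parity of $s$. In dimensions $(6,2)$ there is an example with $s=5$ and $\varphi(M,S^2)=0$.
\end{theorem}
\begin{proof}
From \eqref{cones} we get
\begin{equation}\label{euler}
\chi(M)=\chi(S^p)\chi(F)+(-1)^n\sum_vd_v.
\end{equation}
A fibration with fiber $G$ would give $\chi(M)=\chi(S^p)\chi(G)$. For odd $p$ this contradicts \eqref{euler}, which is the argument of \cite{FP}. For any $p$, the pairs $(M,F)$ and $(M,G)$ have no homology below degree $p$. Hence $F$ and $G$ have the same mod $2$ Betti numbers up to degree $p-2$. If $2(p-2)\geq 2n-p$, Poincar\'e duality gives $\chi(F)=\chi(G)$, and \eqref{euler} is contradicted again.

For the example, let $K\subset S^5$ be a generalized Hopf link with three components. The connected sum $K\sharp K$ is fibered \cite{Loo}. It is a generalized Hopf link, as is every fibered $2$-dimensional link in $S^5$ \cite[Sections 2 and 3]{AHSS}. After projection to dimensions $(6,2)$, the link $K$ has local fiber $T=(S^2\times D^2)\,\natural\,(S^2\times D^2)$ and some monodromy $\rho$, where $\natural$ denotes boundary connected sum. The sum $K\sharp K$ is formed in balls where the open books are trivial, so it has local fiber $T\natural T$ and monodromy $\rho\natural\rho$.

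In $F=\sharp_4(S^2\times S^2)$ choose two copies $U,V$ of $T\natural T$, whose cores are the four spheres $S^2\times\{pt\}$ and the four spheres $\{pt\}\times S^2$, respectively. Let $X_U$ and $X_V$ be the blocks with one black vertex and local fiber $U$ or $V$. Let $X_V'$ have two black vertices, whose local fibers are the two summands $T$ of $V$. In each block one white vertex carries the rest of $F$. The blocks $X_V$ and $X_V'$ have the same monodromy. Hence $X_U$, $X_V$ and the mirror images of $X_U$, $X_V'$ cobound, with all generic fibers identified with $F$. We obtain $f:M\to S^2$ with $s=5$ and $\sum_vd_v=16$.

The cones in \eqref{cones} kill $H_2(F;\Z)$. So $M$ is simply connected, and $f$ induces an isomorphism $H_2(M;\Z)\cong\Z$. By \eqref{euler}, $\chi(M)=20-16=4$, whence $b_3(M)=0$. The generator $\zeta$ of $H^2(M;\Z)$ pulled back from $S^2$ satisfies
\[ \zeta^3=0,\qquad \langle p_1\zeta,[M]\rangle=3\sigma(F)=0. \]
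The two linear $S^4$-bundles over $S^2$ have the same invariants, and they realize both values of $w_2$. By the theorem of Wall and Jupp \cite{Ju,Wa}, a closed simply connected smooth $6$-manifold with torsion free homology is determined up to diffeomorphism by $b_3$ and by its integral $H^2$, together with the cubic form, $w_2$ and the linear form given by $p_1$. Therefore $M$ is one of these two bundles.
\end{proof}

\begin{remark}
For the remaining pairs $(2n,p)$ with $p$ even, we do not know whether a manifold built from such graphs can fiber over $S^p$. Theorem \ref{main} provides examples with $\varphi=1$ in all these dimensions.
\end{remark}

\end{document}
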